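\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\bz}{{\bar z}}
\newcommand{\bC}{{\bar C}}
\newcommand{\bD}{{\bar D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}

\begin{document}

\title{\Large\bf Higher spin charges of both helicities and the algebra
generated by the two celestial $w_{1+\infty}$ symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The radiative phase space of gravity carries two towers of higher spin charges, each realizing a chiral wedge $Lw_{1+\infty}$ algebra. In this paper we study the Lie algebra that the two towers generate together, for all spins and to all orders in the shear, at generic frequencies. We determine its quadratic part exactly. We then prove that it contains every collinear observable involving both the shear and its conjugate, once the kernel of the observable is multiplied by a high enough power of an explicit function of the frequencies. The algebra is therefore dense among these observables. The charges of spin at most $2$, which require no truncation of Einstein's equations, already suffice. Finally, we show that collinear corrections of cubic and higher order cannot prevent this growth if they preserve the self-dual part of the charges.
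\end{abstract}

\tableofcontents

\section{Introduction}

What becomes of the celestial $w_{1+\infty}$ symmetry when both graviton helicities are present? Is there an algebra of manageable size that contains its two chiral copies? Any attempt to carry this symmetry from self-dual gravity to real Lorentzian spacetimes meets these questions, because a real phase space that carries one copy also carries its conjugate.

The chiral algebra was found in the operator products of conformally soft gravitons \cite{GHPS,Strominger,HPS} and explained by twistor theory \cite{AMS}. Freidel, Pranzetti and Raclariu \cite{FPR} located it in the gravitational phase space. They started from the evolution equations
\begin{equation}\label{rec}
\p_u\cQ_s=D\cQ_{s-1}+\frac{s+1}{2}\,C\cQ_{s-2},\qquad s\geq-1,
\end{equation}
where $C$ is the shear. These are exact consequences of Einstein's equations for $s\leq3$ \cite{FPR2,FPR}. From them they built charges $Q_s(\tau)$ and showed that, at linear order in the fields,
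\begin{equation}\label{chiral}
\{Q_s(\tau),Q_{s'}(\tau')\}=Q_{s+s'-1}\big((s'+1)\tau'D\tau-(s+1)\tau D\tau'\big).
\end{equation}
They left open both the nonlinear orders and the brackets with the conjugate charges $\bar Q_s$.

For one helicity the problem has since been solved. The renormalization of the charges was refined in \cite{Geiller}, the quadratic order was treated in \cite{FPRYM,HP}, and the action on the shear was derived from twistor space in \cite{DFH}. Closure to all orders was established in \cite{KMRS,CF2}. The bracket \eqref{chiral} obeys the Jacobi identity in the wedge $D^{s+2}\tau=0$, and outside the wedge it has to be replaced by an algebroid \cite{CF1,CF2}. There are now also quasi-local \cite{KMR} and cosmological \cite{DMPR} versions of the charges.

Much less is known for two helicities. At spin $1$, commutators of sphere diffeomorphisms produce a spin, or helicity flux, operator \cite{Schwarz,LL}. A non-chiral algebra of functions on $T^*S^2$ has been proposed in the context of soft dressings \cite{Menezes}. The closest work to ours is that of Pranzetti and Salluce \cite{PS}, following a first analysis in \cite{Geiller}. They computed the mixed bracket at linear order for all spins, and at quadratic order for spins at most $1$. They found that it does not close on the original charges, and expressed its linear part through shadow charges when one parameter lies in the wedge. The nonlinear completion was left open. When both parameters lie in the wedge the linear part vanishes, so the algebra generated by the two wedge algebras is entirely a question about the nonlinear orders.

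Here we address this question. Let $\fg$ be the Lie algebra generated by the full nonlinear wedge charges $Q_s$ and $\bar Q_s$. We first show that its quadratic elements generate exactly the transformations $\delta C=AC$ with $A$ in
\begin{equation}\label{intro1}
\fh=\bigoplus_{s\geq0}\Big\{P\,\p_u^{1-s}\ :\ P\text{ a polynomial of degree at most $s$ in }\Delta,D,\bD\Big\}.
\end{equation}
Here $\Delta=u\p_u+1$, and the coefficients of $P$ are arbitrary Laurent polynomials in $z,\bz$.

Our main result concerns all higher orders. We call an observable collinear if it couples $N$ fields at one point of the sphere in the way the charges do; the precise definition is in Section \ref{sec:obs}. We prove that for \emph{every} collinear observable $F$ containing both $C$ and $\bC$,
\begin{equation}\label{intro2}
\Theta_N^kF\in\fg\quad\text{for all large }k,\qquad
\Theta_N:=\prod_{\emptyset\neq I\subsetneq\{1,\dots,N\}}\frac{\sum_{i\in I}\omega_i}{\omega_1\cdots\omega_N},
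\end{equation}
where $\omega_i$ are the frequencies of the fields and $\Theta_N$ multiplies the kernel of $F$. It follows that $\fg$ is dense among these observables. The two chiral algebras thus generate essentially everything that locality on the sphere allows. The mechanism is reminiscent of the observation of Lloyd and Braunstein \cite{LB} that, for finitely many oscillators, the quadratic Hamiltonians and one nonlinear Hamiltonian generate all polynomials.

Throughout, we work at frequencies where no proper partial sum $\sum_{i\in I}\omega_i$ vanishes. There all brackets converge and need no infrared prescription. We do not determine terms supported where such a sum vanishes, and in this respect our results complement those of \cite{PS}.

Section \ref{sec:prelim} introduces the charges and the space of observables. In Section \ref{sec:hard} we show that a single mixed bracket separates the charges into their homogeneous terms, and we derive \eqref{intro1}. In Section \ref{sec:all} we prove \eqref{intro2} and its stability under corrections to the charges. Appendices \ref{app:bracket}--\ref{app:weight} contain the more technical steps.

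\section{Preliminaries}\label{sec:prelim}

We use coordinates $(u,z,\bz)$ on null infinity, with the celestial sphere flattened to a plane, so that $D=\p_z$ and $\bD=\p_\bz$. We set $\kappa^2=32\pi G=2$. An integral without a measure stands for $\int\rd u\,\rd^2z$. Lie algebras are taken over $\C$.

\subsection{Higher spin charges}

The radiative bracket \cite{AS} is $\{\p_u\bC(u,z),C(u',z')\}=\delta(u-u')\delta^2(z-z')$, or
\begin{equation}\label{PB}
\{F,G\}=\int\left(\frac{\delta F}{\delta\bC}\,\p_u^{-1}\frac{\delta G}{\delta C}
+\frac{\delta F}{\delta C}\,\p_u^{-1}\frac{\delta G}{\delta\bC}\right).
\end{equation}
For rapidly decaying shear we integrate \eqref{rec} from $\cQ_{-2}=\frac12\p_u^2\bC$, with $\cQ_s\to0$ as $u\to+\infty$. The charges of \cite{FPR} are
\begin{equation}\label{Qdef}
Q_s(\tau)=4\lim_{u\to-\infty}\int\rd^2z\,\tau\,\hat q_s,\qquad
\hat q_s=\sum_{\ell=0}^s\frac{(-u)^{s-\ell}}{(s-\ell)!}D^{s-\ell}\cQ_\ell .
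\end{equation}
In $\p_u\hat q_s$ the contributions of the first term of \eqref{rec} telescope. Integrating over $u$, and by parts on the sphere, gives the untruncated expression
\begin{equation}\label{Qflux}
Q_s(\tau)=-2\int(D^2\tau_0)\,\p_u\bC-2\sum_{\ell=0}^s(\ell+1)\int\tau_\ell\,C\,\cQ_{\ell-2},
\qquad \tau_\ell:=\frac{u^{s-\ell}}{(s-\ell)!}D^{s-\ell}\tau .
\end{equation}
The charge $\bar Q_s(\sigma)$ of opposite helicity is obtained by exchanging $C\leftrightarrow\bC$ and $D\leftrightarrow\bD$.

The parameters of the loop algebra belong to $R:=\C[z^{\pm1},\bz^{\pm1}]$, and we take the shear to be supported away from the punctures $z=0,\infty$. The wedge charges are those with
\begin{equation}\label{wedge}
D^{s+2}\tau=0,\qquad \bD^{s+2}\sigma=0 .
\end{equation}
Thus $\tau$ is a combination of $z^a\bz^b$ with $0\leq a\leq s+1$ and $b\in\mathbb Z$. The soft term in \eqref{Qflux} then vanishes, and $Q_s$ is a finite sum of terms $Q_s^k$ of degree $k\geq2$ in the fields. Each $Q_s^k$ contains one $\bC$ and $k-1$ copies of $C$. The charges $Q_0$ and $Q_1$ are purely quadratic. The only term of $Q_2$ beyond quadratic order is
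\begin{equation}\label{Q23}
Q_2^3(\tau)=-\frac32\int\tau\,C\,\p_u^{-1}\big(C\,\p_u^2\bC\big).
\end{equation}

\subsection{Wave packets and collinear observables}\label{sec:obs}

For general data the inverse time derivatives in \eqref{Qflux} can make the integrand of a mixed bracket grow with $u$. As is usual for tree amplitudes, we therefore describe an observable by its multilinear form at generic frequencies.

A \emph{wave packet} is a function $\phi(u,z)=\int\rd\omega\,e^{i\omega u}\tilde\phi(\omega,z)$, with $\tilde\phi$ smooth and compactly supported in $\omega\neq0$, $z\neq0$. On wave packets $\p_u^{-1}$ is division by $i\omega$. For $N\geq2$ let
\begin{equation}
\omega_I:=\sum_{i\in I}\omega_i,\qquad
\Omega_N:=\big\{\omega\in\R^N:\ \omega_I\neq0\text{ for all }\emptyset\neq I\subsetneq\{1,\dots,N\}\big\}.
\end{equation}
We call $N$ wave packets \emph{non-resonant} if the product of their frequency supports lies in $\Omega_N$. The total frequency $E:=\omega_1+\dots+\omega_N$ is allowed to vanish.

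An observable has \emph{type} $(m,n)$ if it has degree $m$ in $C$ and $n$ in $\bC$. Put $N=m+n$, substitute $C=\sum_{i\leq m}t_i\phi_i$ and $\bC=\sum_{i>m}t_i\phi_i$, and extract the coefficient of $t_1\cdots t_N$. On non-resonant packets this gives a multilinear form
\begin{equation}
F(\phi_1,\dots,\phi_N)=\int\prod_i\rd\omega_i\,\rd^2z_i\ K(\omega,z)\prod_i\tilde\phi_i(\omega_i,z_i).
\end{equation}
We identify $F$ with its kernel $K$, a distribution on $\Omega_N\times(\C^*)^N$. For instance, $\int\phi_1\cdots\phi_N$ has kernel
\begin{equation}
\delta_N:=2\pi\,\delta(E)\prod_{i<N}\delta^2(w_i),\qquad w_i:=z_i-z_N .
\end{equation}

Let $\cO_N$ be the ring generated by the $\omega_i$ and by the $\omega_I^{-1}$ with $I$ nonempty and proper. Let $\cD_N$ be the algebra of differential operators in $(\omega_i,z_i,\bz_i)$ with coefficients in $\cO_N\otimes R^{\otimes N}$. The \emph{collinear observables} of type $(m,n)$ are
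\begin{equation}
\cP^{m,n}:=\cK_N^{\,\Gamma},\qquad \cK_N:=\cD_N\,\delta_N,\qquad\Gamma:=S_m\times S_n ,
\end{equation}
where the superscript denotes invariance under permutations of identical fields. These observables are single integrals over the sphere. They may contain powers of $u$, derivatives, and inverse time derivatives of any proper subproduct of the fields. In particular $Q_s^k\in\cP^{k-1,1}$ and $\bar Q_s^k\in\cP^{1,k-1}$.\footnote{The refined charges of \cite{Geiller,CF2} add to $\hat q_s$ products of an aspect $\cQ_\ell$ with iterated integrals of the shear. In such a term the aspect involves only a proper subset of the packets, so it decays rapidly as $u\to-\infty$. These refinements therefore do not change the kernels considered here.} The kernel of \eqref{Q23} is
\begin{equation}\label{Q23k}
Q_2^3(\tau)=-\frac{3i}{2}\,\tau(z_3)\,\frac{\omega_3^3}{\omega_1\omega_2}\,\delta_3 .
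\end{equation}

We use $y=(E,w_i,\bar w_i)$ as coordinates transverse to the support of $\delta_N$. Every $K\in\cK_N$ then has a unique finite expansion
\begin{equation}\label{normal}
K=\sum_\alpha c_\alpha(\omega_1,\dots,\omega_{N-1},z_N,\bz_N)\,\p_y^\alpha\delta_N
\end{equation}
with rational coefficients. The \emph{order} of $K$ is the largest $|\alpha|$ that occurs.

In Appendix \ref{app:bracket} we check that \eqref{PB} converges on non-resonant packets and makes $\cP:=\bigoplus_{m+n\geq2}\cP^{m,n}$ a Lie algebra, with
\begin{equation}\label{types}
\{\cP^{m,n},\cP^{m',n'}\}\subset\cP^{m+m'-1,\,n+n'-1}.
\end{equation}
We define $\fg\subset\cP$ as the subalgebra generated by the wedge charges of both helicities.

\section{Hard charges of both helicities}\label{sec:hard}

This section is devoted to the quadratic part of $\fg$. We write the hard charges as operators on the shear, show that they belong to $\fg$ on their own, and find the algebra they generate.

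\subsection{Hard operators}

Let $\cA$ be the algebra of operators on wave packets generated by $R$, $D$, $\bD$, $u$ and $\p_u^{\pm1}$. With $\Delta:=\p_uu$ we have
\begin{equation}\label{rules}
u=(\Delta-1)\p_u^{-1},\qquad \p_u^k\Delta=(\Delta+k)\p_u^k .
\end{equation}
Every element of $\cA$ is therefore a sum of terms $P\p_u^k$, with $P$ a polynomial in $\Delta,D,\bD$ with coefficients in $R$. The space $\cP^{1,1}$ consists of the observables
\begin{equation}
h_A:=\int\p_u\bC\,AC,\qquad A\in\cA .
\end{equation}
Writing $A^t$ for the transpose with respect to $\int$, we find from \eqref{PB}
\begin{equation}\label{hA}
\{h_A,C\}=AC,\qquad \{h_A,\bC\}=A^\sharp\bC,\qquad \{h_A,h_B\}=-h_{[A,B]},
\end{equation}
where $A^\sharp:=-\p_u^{-1}A^t\p_u$.

The linear part of $\cQ_{\ell-2}$ is $\frac12D^\ell\p_u^{2-\ell}\bC$. Inserting it in \eqref{Qflux} and integrating by parts, we obtain $Q_s^2(\tau)=h_{H_s(\tau)}$ and $\bar Q_s^2(\sigma)=h_{\bar H_s(\sigma)}$ with
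\begin{equation}\label{Hs}
H_s(\tau)C=\sum_{\ell=0}^s(\ell+1)D^\ell\p_u^{1-\ell}(\tau_\ell C),\qquad
\bar H_s(\sigma)C=\sum_{\ell=0}^s(\ell+1)\p_u^{-1}\big(\sigma_\ell\bD^\ell\p_u^{2-\ell}C\big).
\end{equation}
Here $\sigma_\ell$ is defined like $\tau_\ell$, with $\bD$ in place of $D$. For the lowest spins (see Appendix \ref{app:low}),
\begin{equation}\label{Hlow}
\begin{aligned}
H_0(\tau)&=\tau\p_u,\qquad\qquad H_1(\tau)=2\tau D+(D\tau)(\Delta+2),\\
H_2(\tau)&=\Big[3\tau D^2+2(D\tau)(\Delta+2)D+\tfrac12(D^2\tau)(\Delta+2)(\Delta+1)\Big]\p_u^{-1}.
\end{aligned}
\end{equation}
The operators $\bar H_0,\bar H_1,\bar H_2$ follow by the replacements $\tau\to\sigma$, $D\to\bD$ and $\Delta\to\Delta-4$. These formulas agree with the charge actions of \cite{FPR}.

We now set
\begin{equation}\label{hdef}
\fh_s:=\big\{P\,\p_u^{1-s}:\ \deg P\leq s\big\},\qquad \fh:=\bigoplus_{s\geq0}\fh_s ,
\end{equation}
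where $\deg$ is the total degree in $\Delta,D,\bD$. By \eqref{rules}, the terms of highest degree cancel in a commutator, so $[\fh_s,\fh_{s'}]\subset\fh_{s+s'-1}$, with $\fh_{-1}=0$. The same rules show that $H_s(\tau)$ and $\bar H_s(\sigma)$ lie in $\fh_s$. Since $\Delta^t=1-\Delta$, the involution $\sharp$ preserves $\fh$.

\subsection{Helicity from a mixed bracket}\label{sec:J}

The parameters $z$ and $\bz$ satisfy both wedge conditions at spin $1$. From \eqref{Hlow},
\begin{equation}
[H_1(\bz),\bar H_1(z)]=4(\bz\bD-zD),\qquad H_1(z)-\bar H_1(\bz)=2(zD-\bz\bD)+4 .
\end{equation}
The first operator rotates the argument of the shear. The second also rotates its polarization. Since the spin-$1$ charges are purely quadratic, we obtain the exact identity
\begin{equation}\label{J}
2Q_1(z)-2\bar Q_1(\bz)-\{Q_1(\bz),\bar Q_1(z)\}=8J,\qquad J:=\int C\,\p_u\bC .
\end{equation}
Up to normalization $J$ is the total helicity, and \eqref{J} is a special case of the effect found in \cite{Schwarz,LL}.

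We use \eqref{J} to take the nonlinear charges apart. By \eqref{hA}, $\{J,F\}=(m-n)F$ for $F\in\cP^{m,n}$. The finitely many terms $Q_s^k(\tau)$ of a charge are thus eigenvectors of $\{J,\cdot\}$ with distinct eigenvalues $k-2$. A polynomial in $\{J,\cdot\}$ projects onto each of them, and the same applies to $\bar Q_s$. Hence
\begin{equation}\label{split}
Q_s^k(\tau)\in\fg,\qquad \bar Q_s^k(\sigma)\in\fg\qquad\text{for every }k .
\end{equation}
So $\fg$ is generated by elements of definite type. Together with \eqref{types}, this gives
\begin{equation}\label{graded}
\fg=\bigoplus_{m,n\geq1}\fg^{m,n},\qquad \fg^{m,n}:=\fg\cap\cP^{m,n},
\end{equation}
and shows that $\fg^{1,1}$ is generated by the hard charges.

\subsection{The hard algebra}\label{sec:hardalg}

Let $\fk\subset\fh$ be the Lie algebra generated by the wedge operators $H_s(\tau)$ and $\bar H_s(\sigma)$ with $s\leq2$. We prove that $\fk=\fh$, one spin at a time.

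\paragraph{Spin 0.} For all integers $a,b$,
\begin{equation}
[H_1(z\bz^b),\bar H_0(z^a)]=(2a-1)\,z^a\bz^b\,\p_u .
\end{equation}
Both parameters lie in their wedges and $2a-1\neq0$, so $\fh_0\subset\fk$.

\paragraph{Spin 1.} Appendix \ref{app:low} gives, for $\tau,T\in R$,
\begin{equation}\label{H2H0}
[H_2(\tau),T\p_u]=H_1(3\tau DT-TD\tau)-3\tau(D^2T)(\Delta+1).
\end{equation}
The operators $B_a(T):=[H_2(z^a),T\p_u]$ with $a=0,1,2$ lie in $\fk$ for every $T\in R$. For $f\in R$, \eqref{H2H0} implies
\begin{align}
B_0(z^2f)-2B_1(zf)+B_2(f)&=-6f(\Delta+1),\\
B_0(zf)-B_1(f)&=8fD\mod R+R\Delta .
\end{align}
The same combinations for the opposite helicity give $-6f(\Delta-3)$ and $8f\bD$, the latter again modulo $R+R\Delta$. Therefore $\fk$ contains $f$ and $f\Delta$, and then also $fD$ and $f\bD$. This proves $\fh_1\subset\fk$.

\paragraph{Spin $s\geq2$.} Let $V_s$ be the space of $P$ such that $P\p_u^{1-s}\in\fk$. Suppose that $D^s\in V_s$. This holds for $s=2$, because $H_2(1)=3D^2\p_u^{-1}$. We show that $V_s$ then contains every $P$ of degree at most $s$.

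Consider first the elements of $V_s$ that do not contain $\Delta$. They are stable under commutators with $z$, $fD$ and $f\bD$. Modulo terms of degree less than $s$, and for $a+b=s$,
\begin{align}
[fD,gD^s]&=(fDg-s\,gDf)\,D^s,\label{c1}\\
[z\bD,gD^a\bD^b]&=z(\bD g)\,D^a\bD^b-a\,g\,D^{a-1}\bD^{b+1}.\label{c2}
\end{align}
Equation \eqref{c1} with $g=1$ produces the leading terms $z^j\bz^kD^s$ with $j\neq-1$. The choice $g=z$, $f=z^{-1}\bz^k$ then produces $(s+1)z^{-1}\bz^kD^s$. By \eqref{c2} and induction on $b$, every leading term of degree $s$ occurs. Since
\begin{equation}\label{c3}
[gD^{a+1}\bD^b,z]=(a+1)\,gD^a\bD^b,
\end{equation}
so does every leading term of lower degree. Thus $V_s$ contains all polynomials in $D,\bD$ of degree at most $s$.

To introduce $\Delta$ we use
\begin{equation}
[P\p_u^{1-s},z\Delta]=\Big([P,z](\Delta+1-s)+(1-s)zP\Big)\p_u^{1-s}.
\end{equation}
Suppose that $V_s$ contains all allowed terms with at most $j$ powers of $\Delta$. Take $P=\Delta^jP_0$, where $P_0$ is free of $\Delta$ and has degree at most $s-j$. It follows that $\Delta^{j+1}[P_0,z]\in V_s$. By \eqref{c3}, $[P_0,z]$ is an arbitrary polynomial in $D,\bD$ of degree at most $s-j-1$. Induction on $j$ gives $\fh_s\subset\fk$.

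Finally, $[D^s\p_u^{1-s},zD^2\p_u^{-1}]=sD^{s+1}\p_u^{-s}$, so $D^{s+1}\in V_{s+1}$ and the induction on $s$ continues. We have shown that
\begin{equation}\label{result1}
\boxed{\ \fg^{1,1}=\{h_A:\ A\in\fh\}.\ }
\end{equation}

At spin $s$ the hard algebra has $\binom{s+3}{3}$ families of generators, each labelled by an unrestricted function in $R$. It contains in particular the hard charges outside the wedge. Its part of spin at most $1$ is the Weyl BMS algebra \cite{FOPS}, with Laurent parameters, extended by local duality rotations.

\subsection{Symbols and light rays}

The leading terms of $\fh$ have a geometric meaning. An element $A=P\p_u^{1-s}$ is a pseudo-differential operator of order one on null infinity. Its principal symbol is $\xi_uf_A$, where $f_A$ is the degree $s$ part of $P$ with $(\Delta,D,\bD)$ replaced by $(u,p,\bar p)$. Here $\xi$ is the covector, $p=\xi_z/\xi_u$ and $\bar p=\xi_\bz/\xi_u$. Setting $f=f_A$, $g=f_B$ and $\nabla=\p_z-p\p_u$, the Poisson bracket of symbols gives
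\begin{equation}
f_{[A,B]}=f\p_ug+\p_pf\,\nabla g+\p_{\bar p}f\,\bar\nabla g-(f\leftrightarrow g).
\end{equation}
This is the contact bracket of $\rd u+p\,\rd z+\bar p\,\rd\bz$ on the space of light rays, the geometry that underlies the ambitwistor description of null infinity \cite{ACS}. By \eqref{Hs}, the symbol of $H_s(z^a\bz^b)$ is $\bz^b\,\p_p[p^{s+1-a}(u+pz)^a]$. Equation \eqref{result1} says that these functions and their conjugates generate all contact Hamiltonians polynomial in $u,p,\bar p$, and that all subleading symbols are generated independently as well.

\section{Collinear terms to all orders}\label{sec:all}

We turn to the components of $\fg$ of degree $N\geq3$. In Section \ref{sec:fill} we show that the hard algebra produces all observables of a given type from any one of them, up to powers of $\Theta_N$. In Section \ref{sec:raise} we show that every type is reached. Both steps apply to any Lie subalgebra $\fs\subset\cP$ that contains $h_A$ for all $A\in\fh$, and we write $\fs^{m,n}:=\fs\cap\cP^{m,n}$.

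\subsection{Action of the hard algebra on kernels}\label{sec:fill}

Fix $m,n\geq1$ with $N=m+n\geq3$. For $B\in\cA$, let $B_i\in\cD_N$ be the operator on kernels that replaces $\phi_i$ by $B\phi_i$. By \eqref{hA}, the bracket with $h_A$ acts on $\cP^{m,n}$ as the differential operator
\begin{equation}\label{rho}
\rho(A)=\sum_{i\leq m}A_i+\sum_{i>m}(A^\sharp)_i .
\end{equation}
Let $U\subset\cD_N^{\,\Gamma}$ be the unital associative algebra generated by $\rho(\fh)$. It preserves $\fs^{m,n}$. The key fact, proved in Appendix \ref{app:sym}, is that $U$ contains every symmetric differential operator up to a power of the function $\Theta_N$ of \eqref{intro2}:
\begin{equation}\label{key}
d\in\cD_N^{\,\Gamma}\quad\Longrightarrow\quad\Theta_N^k\,d\in U\ \text{ for all large }k .
\end{equation}

Next, any nonzero $K\in\cK_N$ generates $\cK_N$ under $\cD_N$. The argument is the standard one for delta-function modules \cite{Coutinho}. In \eqref{normal}, choose $\alpha$ of maximal length with $c_\alpha\neq0$. Then $y^\alpha K=(-1)^{|\alpha|}\alpha!\,c_\alpha\delta_N$. Multiplying by the denominator of $c_\alpha$ leaves a nonzero polynomial times $\delta_N$. Derivatives along the support reduce this polynomial to a nonzero constant, so $\delta_N\in\cD_NK$.

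Now let $K\in\fs^{m,n}$ be nonzero and let $F\in\cP^{m,n}$ be arbitrary. We can write $F=dK$ with $d\in\cD_N$. Since $F$ and $K$ are both invariant, we may replace $d$ by its average over $\Gamma$. Equation \eqref{key} then gives
\begin{equation}\label{fill}
\fs^{m,n}\neq0\quad\Longrightarrow\quad
\text{for each }F\in\cP^{m,n},\ \ \Theta_N^kF\in\fs\ \text{ for all large }k .
\end{equation}

\subsection{Raising the degree}\label{sec:raise}

Suppose that $\fs^{2,1}\neq0$ and $\fs^{m,n}\neq0$, with $m,n\geq1$ and $N=m+n\geq3$. We claim that $\fs^{m+1,n}\neq0$. A bracket is a sum over channels, so we must rule out cancellations among them.

By \eqref{fill}, $\fs^{m,n}$ contains $F=\Theta_N^k\delta_N$ for some $k$, and $\fs^{2,1}$ contains $G_l=\Theta_3^l\delta_3$ for all large $l$. The bracket $\{F,G_l\}$ has $N+1$ arguments. A channel is specified by the pair $\{a,b\}$ of arguments attached to $G_l$, which can be any pair containing at least one $C$. From \eqref{PB},
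\begin{equation}\label{channels}
\{F,G_l\}=\sum_{\{a,b\}}c_{ab}\,\lambda_{ab}^{\,l}\ \delta_{N+1},
\end{equation}
where
\begin{equation}
c_{ab}=\frac{\Theta_N(\omega_a+\omega_b,\dots)^k}{i(\omega_a+\omega_b)},\qquad
\lambda_{ab}=\Theta_3(\omega_a,\omega_b,-\omega_a-\omega_b)=-\frac1{[\omega_a\omega_b(\omega_a+\omega_b)]^4}.
\end{equation}
The dots stand for the other $N-1$ frequencies.

Regard $c_{ab}$ and $\lambda_{ab}$ as rational functions on the hyperplane $E=0$. They are nonzero, because they are ratios of products of proper partial sums. Since $N+1\geq4$, the function $\lambda_{ab}$ has a pole along $\omega_j=0$ exactly when $j\in\{a,b\}$. The $\lambda_{ab}$ are therefore pairwise distinct. If \eqref{channels} vanished for all large $l$, the Vandermonde determinant would force every $c_{ab}$ to vanish. This proves the claim.

The same argument with $\fs^{1,2}$ raises $n$. By induction,
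\begin{equation}\label{reach}
\fs^{2,1}\neq0\ \text{ and }\ \fs^{1,2}\neq0\quad\Longrightarrow\quad\fs^{m,n}\neq0\ \text{ for all }m,n\geq1 .
\end{equation}

\subsection{The mixed-helicity algebra}\label{sec:main}

We can now take $\fs=\fg$. It contains the hard algebra by \eqref{result1}. By \eqref{split} it also contains $Q_2^3(1)$ and $\bar Q_2^3(1)$, which are nonzero by \eqref{Q23k}. Equations \eqref{reach} and \eqref{fill} then cover all types with $m,n\geq1$ and $N\geq3$. For $N=2$, multiplication by $\Theta_2=1/(\omega_1\omega_2)$ sends $h_A$ to $h_{A'}$ with $A'=\p_u^{-1}A\p_u^{-1}$, and enough such steps bring any $A\in\cA$ into $\fh$. We arrive at our main result:
\begin{equation}\label{result2}
\boxed{\ \text{For all }m,n\geq1\text{ and }F\in\cP^{m,n}:\quad
\Theta_{m+n}^k\,F\in\fg\ \text{ for all large }k.\ }
\end{equation}
This is an algebraic statement. Each $\Theta_N^kF$ is a finite linear combination of iterated brackets of the charges.

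It also determines the closure of $\fg$. Suppose that $\Theta_N^kF\in\fg$ for $k\geq k_0$. By the Weierstrass theorem there are polynomials $\pi_j(t)$ that converge to $t^{-k_0}$, with all derivatives, on compact subsets of $\R\setminus\{0\}$. The function $\Theta_N$ is real, smooth and nonzero on $\Omega_N$. Hence the elements $\pi_j(\Theta_N)\Theta_N^{k_0}F$ of $\fg$ converge to $F$ on every non-resonant set of packets. Combined with \eqref{graded}, this shows that the closure of $\fg$ in $\cP$ for this convergence is
\begin{equation}\label{result3}
\boxed{\ \mathrm{cl}(\fg)=\bigoplus_{m,n\geq1}\cP^{m,n}.\ }
\end{equation}
The only collinear observables that are missed are those built from $C$ alone or from $\bC$ alone.

Three comments concern the scope of these results. First, we generated everything from charges of spin at most $2$. Equations \eqref{result1}, \eqref{result2} and \eqref{result3} therefore hold already for the algebra generated by the charges of the leading, subleading and sub-subleading soft theorems. They do not rely on the truncation of Einstein's equations that \eqref{rec} involves for $s\geq4$.

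Second, the factor $\Theta_N^k$ cannot be dropped. We show in Appendix \ref{app:weight} that for $m+n\geq3$ the observable $\int(\p_uC)^m(\p_u\bC)^n$ does not belong to $\fg$, and that no single $k$ works for all $F$ of a given type.

Third, the growth of the algebra is not caused by the poles of the parameters. Multiply each wedge parameter by a smooth function with compact support in $\C^*$ that equals $1$ on an open set $V$. The new parameters are smooth on the whole sphere, and their soft terms are supported outside $V$. Since \eqref{PB} is local on the sphere, their iterated brackets on radiation supported in $V$ are the ones computed above. Our results thus bound from below the algebra of the smooth charges outside the wedge, for any treatment of the soft terms that is local on the sphere.

\subsection{Corrections to the charges}\label{sec:rigid}

Each $Q_s$ is linear in $\bC$, as is appropriate to the self-dual theory. One might hope that terms of higher order in $\bC$ would make the two towers close on something smaller, for instance on a nonlinear realization of $\fh$. We show that collinear corrections cannot do this.

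Add to the wedge charges of spin at most $2$ arbitrary formal series of collinear observables of degree at least $3$. We require only that the $(2,1)$ part of $Q_2(1)$ and the $(1,2)$ part of $\bar Q_2(1)$ be unchanged. Let $\tilde\fg$ be any Lie algebra of formal series in $\cP$ that contains the corrected charges. Let $\fs$ be the span of the lowest-degree terms of the elements of $\tilde\fg$. It is a Lie subalgebra of $\cP$, graded by degree. We claim that
\begin{equation}\label{result4}
\boxed{\ \text{For all }m,n\geq1\text{ and }F\in\cP^{m,n}:\quad
\Theta_{m+n}^k\,F\in\fs\ \text{ for all large }k.\ }
\end{equation}
In other words, all the observables in \eqref{result2} still occur as leading terms.

The algebra $\fs$ contains the hard charges of spin at most $2$, so by Section \ref{sec:hardalg} it contains $h_A$ for all $A\in\fh$. In particular $J\in\fs$, and $\fs$ is graded by type. By \eqref{fill} and \eqref{reach} it suffices to show that $\fs^{2,1}\neq0$, the case of $\fs^{1,2}$ being symmetric.

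Choose $\tilde J\in\tilde\fg$ with quadratic part $J$, and let $W$ be its $(2,1)$ part. The bracket of $\tilde J$ with the corrected $Q_2(1)$ has no quadratic part. Its $(2,1)$ part therefore lies in $\fs$, and equals
\begin{equation}\label{cocycle}
Q_2^3(1)-\{Q_2^2(1),W\}.
\end{equation}
If $W=0$ this is nonzero. Otherwise, let $r$ be the order of $W$ and represent its highest-order terms in \eqref{normal} by the polynomial $\sum_{|\alpha|=r}c_\alpha\eta^\alpha$. By \eqref{rho}, the bracket with $Q_2^2(1)$ acts as $-3i\sum_{j=1}^3\omega_j^{-1}\p_{z_j}^2$. It multiplies that polynomial by $-3i$ times
\begin{equation}
\frac{\eta_1^2}{\omega_1}+\frac{\eta_2^2}{\omega_2}-\frac{(\eta_1+\eta_2)^2}{\omega_1+\omega_2}
=\frac{(\omega_2\eta_1-\omega_1\eta_2)^2}{\omega_1\omega_2(\omega_1+\omega_2)},
\end{equation}
where $\eta_j$ stands for $\p_{w_j}$. This factor is not zero, so $\{Q_2^2(1),W\}$ has order exactly $r+2$. But $Q_2^3(1)$ has order $0$ by \eqref{Q23k}. Hence \eqref{cocycle} never vanishes, which proves \eqref{result4}.

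\section{Conclusions}

We have studied the algebra generated by the wedge charges of both helicities without truncating in the spin or in the number of fields. A mixed bracket at spin $1$ produces the helicity, which separates every charge into its homogeneous terms. The hard terms generate exactly the operator algebra \eqref{hdef}. Together with the cubic terms of the spin-$2$ charges, they generate all collinear observables containing both $C$ and $\bC$, up to the explicit factor in \eqref{result2}. The same observables appear as leading terms after the corrections considered in Section \ref{sec:rigid}. The closure of a single tower on itself \cite{FPR,KMRS,CF2} thus has no small non-chiral counterpart among collinear observables.

Several problems remain. We have not found the smallest power of $\Theta_N$ needed for a given observable. We have not analyzed terms supported at resonant frequencies, where the ordering of soft limits matters \cite{DFHorn,PS}. Such terms cannot cancel the ones found here, since they vanish on non-resonant packets. Nor do we claim that the elements of $\fg$ are conserved in scattering, a question that involves the soft terms at the punctures. Finally, our argument uses locality on the sphere in an essential way. A smaller non-chiral algebra might exist if nonlocal operations, such as the shadow transform of \cite{PS}, are allowed at nonlinear order.

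\appendix

\section{The bracket of collinear observables}\label{app:bracket}

Let $F$ have degree $N$. Single out any argument, label it $N$, and use the expansion \eqref{normal}. This gives $F(\phi_1,\dots,\phi_N)=\int\psi_F\,\phi_N$, where $\psi_F$ is a finite sum of terms
\begin{equation}\label{psi}
f(z)\,u^k\int\prod_{i<N}\rd\omega_i\ r(\omega_1,\dots,\omega_{N-1})\prod_{i<N}e^{i\omega_iu}D^{a_i}\bD^{b_i}\tilde\phi_i(\omega_i,z).
\end{equation}
Here $f\in R$, and $r$ is a polynomial divided by a product of sums $\omega_I$ with $\emptyset\neq I\subset\{1,\dots,N-1\}$. The function $\psi_F$ is the multilinear form of the functional derivative of $F$. If none of these sums vanishes on the supports, $\psi_F$ is a wave packet whose frequencies are of the form $\omega_1+\dots+\omega_{N-1}$.

Let $G$ have degree $N'$, and take $N+N'-2$ non-resonant packets. The multilinear form of \eqref{PB} is the sum of $F(\dots,\p_u^{-1}\psi_G)$ over all ways, compatible with the types, of giving $N'-1$ packets to $G$ and the others to $F$. The packets given to $G$ form a proper subset, so $\psi_G$ is a wave packet. Every proper partial sum of the frequencies entering $F$ is a proper partial sum of the original frequencies, so the arguments of $F$ are non-resonant. The bracket therefore converges and depends only on the kernels on $\Omega_N$ and $\Omega_{N'}$.

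Each term equals $\int\psi_F\,\p_u^{-1}\psi_G$. Insert \eqref{psi} for both factors and commute $\p_u^{-1}$ through the powers of $u$. The only denominators that appear are proper partial sums, so the kernel lies in $\cK_{N+N'-2}$. One $C$ and one $\bC$ have been contracted, which gives \eqref{types}.

Antisymmetry follows from $(\p_u^{-1})^t=-\p_u^{-1}$ on wave packets. For the Jacobi identity, write $\{F,G\}=F'(v_G)$, where $v_G$ is the Hamiltonian vector field of $G$. Since \eqref{PB} has field-independent coefficients,
\begin{equation}
\{\{F,G\},H\}=F''(v_G,v_H)-G''(v_F,v_H).
\end{equation}
In $F''(v_G,v_H)$, two arguments of $F$ are wave packets built from disjoint subsets of the original packets, and the arguments are again non-resonant. This expression is therefore well defined and symmetric in $G$ and $H$. The cyclic sum vanishes.

\section{Hard operators of low spin}\label{app:low}

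A prime denotes $D$ on $\tau$ and $T$, and $\bD$ on $\sigma$. For $s=1$, \eqref{Hs} gives $H_1(\tau)=\tau'\Delta+2(\tau D+\tau')$. For $s=2$ we use $\p_uu^2=\Delta(\Delta-1)\p_u^{-1}$ to write $H_2(\tau)=P(\Delta)\p_u^{-1}$ with
\begin{equation}
P(\Delta)=\tfrac12\tau''\Delta(\Delta-1)+2(\Delta-1)(\tau'D+\tau'')+3(\tau D^2+2\tau'D+\tau'').
\end{equation}
Collecting terms yields \eqref{Hlow}. For the opposite helicity we use
\begin{equation}
\p_u^{-1}u\,\p_u=(\Delta-2)\p_u^{-1},\qquad \p_u^{-1}u^2\p_u^2=(\Delta-2)(\Delta-3)\p_u^{-1},
\end{equation}
and find $\bar H_0(\sigma)=\sigma\p_u$ together with
\begin{equation}
\begin{aligned}
\bar H_1(\sigma)&=2\sigma\bD+\sigma'(\Delta-2),\\
\bar H_2(\sigma)&=\big[3\sigma\bD^2+2\sigma'(\Delta-2)\bD+\tfrac12\sigma''(\Delta-2)(\Delta-3)\big]\p_u^{-1}.
\end{aligned}
\end{equation}

To prove \eqref{H2H0}, note that $[H_2(\tau),T\p_u]=[P(\Delta),T]-T\big(P(\Delta+1)-P(\Delta)\big)$, where
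\begin{equation}
\begin{aligned}
{}[P(\Delta),T]&=6\tau T'D+3\tau T''+2\tau'T'(\Delta+2),\\
P(\Delta+1)-P(\Delta)&=2\tau'D+\tau''(\Delta+2).
\end{aligned}
\end{equation}
Subtracting
\begin{equation}
H_1(3\tau T'-\tau'T)=2(3\tau T'-\tau'T)D+(3\tau T''+2\tau'T'-\tau''T)(\Delta+2)
\end{equation}
leaves $-3\tau T''(\Delta+1)$. A constant shift of $\Delta$ does not change its commutation relations, so the conjugate identity follows by $D\to\bD$ and $\Delta\to\Delta-4$.

\section{Symmetric differential operators}\label{app:sym}

Here we prove \eqref{key}. The use of power sums to generate symmetric differential operators is classical, see for example \cite{Wallach}. Two features of our problem require extra work. The algebra $\fh$ contains an operator of high degree only in combination with a high power of $\p_u^{-1}$, and \eqref{rho} ties the action on $C$ to the action on $\bC$.

We need one external result, Stembridge's theorem \cite{Stembridge}. Let a complex polynomial in $x_1,\dots,x_N$ be symmetric separately in $x_1,\dots,x_m$ and in $x_{m+1},\dots,x_N$. Suppose that the substitution $x_1=x_N=t$ gives a result independent of $t$. Then it is a polynomial in
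\begin{equation}
p_k=\sum_{i\leq m}x_i^k-\sum_{i>m}x_i^k,\qquad k\geq1 .
\end{equation}

Write $\Theta=\Theta_N$, and let $U'$ be the set of $d\in\cD_N^{\,\Gamma}$ such that $\Theta^kd\in U$ for some $k\geq0$. We show that $\Theta\in U$ and $U'=\cD_N^{\,\Gamma}$, which together imply \eqref{key}.

\paragraph{Functions of the frequencies.} The operator $X:=i\p_u^{-1}$ multiplies $\tilde\phi$ by $1/\omega$. It satisfies $X^k\in\fh_{k+1}$ and $(X^k)^\sharp=-(-X)^k$. Set $x_i=1/\omega_i$ for $i\leq m$ and $x_i=-1/\omega_i$ for $i>m$. Then $\rho(X^k)=p_k$.

Each factor $\omega_I/(\omega_1\cdots\omega_N)$ of $\Theta$ is a polynomial in $x$. Because $N\geq3$, the subset $I=\{1,N\}$ is proper, and its factor is $\pm(x_1-x_N)x_2\cdots x_{N-1}$. For any $\Gamma$-invariant polynomial $\pi(x)$, the product $\Theta\pi$ thus vanishes at $x_1=x_N$, and Stembridge's theorem gives $\Theta\pi\in U$. In particular $\Theta\in U$.

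Moreover, $\Theta\omega_i$ and $\Theta/\omega_I$ are polynomials in $x$. Any element of $\cO_N$ therefore becomes a polynomial in $x$ when multiplied by a power of $\Theta$. We conclude that
\begin{equation}\label{OinU}
\cO_N^{\,\Gamma}\subset U'.
\end{equation}

\paragraph{$U'$ is an algebra.} Closure under sums follows from $\Theta\in U$. For products, suppose that $a=\Theta^kd$ and $\Theta^ld'$ lie in $U$. We have
\begin{equation}
\Theta^ra=\sum_j\binom rj\,\mathrm{ad}_\Theta^{\,j}(a)\,\Theta^{r-j}.
\end{equation}
The nested commutators $\mathrm{ad}_\Theta^{\,j}(a)$ lie in $U$ and vanish when $j$ exceeds the differential order of $a$. For large $r$ we thus have $\Theta^ra\in U\Theta^l$, so $\Theta^{r+k}dd'\in U$.

\paragraph{Separating $C$ from $\bC$.} For $B\in\cA$ define $\Sigma_+(B)=\sum_{i\leq m}B_i$ and $\Sigma_-(B)=\sum_{i>m}B_i$. Note that $(BB')_i=B'_iB_i$ and that $X_i$ is multiplication by $1/\omega_i$. By \eqref{OinU}, $\Sigma_+(X)\in U'$. For $A\in\fh$ it follows that
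\begin{equation}
[\Sigma_+(X),\rho(A)]=\Sigma_+([A,X])\in U'.
\end{equation}
By \eqref{rules}, $[P(\Delta)X^j,X]=\big(P(\Delta)-P(\Delta-1)\big)X^{j+1}$. The finite difference is surjective on polynomials, so every $B\in\cA$ equals $[B',X]$ for some $B'\in\cA$. For large $k$ we have $B'X^k\in\fh$ and $[B'X^k,X]=BX^k$. Hence $\Sigma_+(BX^k)\in U'$ for all large $k$.

To lower $k$, expand $\prod_{i\leq m}(t-X_i)=\sum_{l=0}^me_l\,t^l$. The coefficients $e_l$ lie in $\cO_N^{\,\Gamma}$, and so does $e_0^{-1}=\pm\omega_1\cdots\omega_m$. This polynomial vanishes at $t=X_i$ for $i\leq m$, and $(BX^{k+l})_i=X_i^{k+l}B_i$. Therefore
\begin{equation}
\Sigma_+(BX^k)=-e_0^{-1}\sum_{l=1}^me_l\,\Sigma_+(BX^{k+l}).
\end{equation}
Descending induction on $k$ gives $\Sigma_+(B)\in U'$ for every $B\in\cA$. Since $\sharp$ maps $\fh$ onto itself, the same argument gives $\Sigma_-(B)\in U'$.

\paragraph{All symmetric operators.} Consider the sum of $B^{(1)}_{i_1}\cdots B^{(r)}_{i_r}$ over distinct indices $i_1,\dots,i_r\leq m$. It differs from $\Sigma_+(B^{(1)})\cdots\Sigma_+(B^{(r)})$ by sums of the same kind with fewer indices. By induction on $r$ it lies in $U'$. The same holds for indices greater than $m$.

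As $B$ ranges over $\cA$, the operator $B_i$ ranges over all differential operators in $(\omega_i,z_i,\bz_i)$ with Laurent polynomial coefficients. Products of the two kinds of sums therefore span the $\Gamma$-invariant operators with Laurent polynomial coefficients. Any $d\in\cD_N^{\,\Gamma}$ becomes such an operator after multiplication by a power of $\Theta$. Hence $U'=\cD_N^{\,\Gamma}$.

\section{A bound on scaling weights}\label{app:weight}

We justify the second comment of Section \ref{sec:main}. The charge $h_{\Delta-1}$ acts as $u\p_u$ on both $C$ and $\bC$. We say that $F$ has \emph{weight} $\nu$ if $\{h_{\Delta-1},F\}=-\nu F$. Thus $u$, $\p_u^{-1}$ and $\rd u$ each contribute $+1$, and weights add under the bracket. For $A\in\fh_s$, the charge $h_A$ has weight $s-1$.

Consider the $\ell$th term of $Q_s^k$ in \eqref{Qflux}. It contains $s-\ell$ powers of $u$. The aspect $\cQ_{\ell-2}$ in it arises from $\cQ_{-2}$ by $k-2$ steps of \eqref{rec} that insert a factor $C$, and $\ell-2(k-2)$ steps that insert a derivative $D$. Each step brings one $\p_u^{-1}$. It follows that $Q_s^k$ has weight $s+1-k$ and order at most $s+4-2k$. The same holds for $\bar Q_s^k$.

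The part of $\fg$ of degree at least $3$ is generated by the repeated brackets of hard charges with the $Q_s^k$ and $\bar Q_s^k$, $k\geq3$. By the Poincar\'e--Birkhoff--Witt theorem we may let the elements of $\fh_0$ act first. An element $T\p_u$ multiplies a kernel by $i\sum_j\omega_jT(z_j)$, which vanishes on its support. It therefore lowers the weight by one and the order by at least one. At most $s+4-2k$ such elements can act without giving zero, and they leave a weight of at least $k-3\geq0$. The other elements of $\fh$ do not lower the weight.

Hence only nonnegative weights occur in $\fg^{m,n}$ when $m+n\geq3$. The observable $\int(\p_u^jC)^m(\p_u^j\bC)^n$ has weight $1-j(m+n)$, so it is not in $\fg$ for $j\geq1$. Multiplication by $\Theta_N$ raises the weight by a fixed amount, so the power required in \eqref{result2} grows without bound as $j$ increases.

\end{document}
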